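\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\newcommand{\fine}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\pf}[1][Proof]{\par\noindent{\bf #1.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Higher Order Levi Conditions\\ beyond the Minimal Loss of Derivatives}
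\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Grushin operators with a non-injective localized operator, we give Poisson bracket conditions for hypoellipticity with loss of $2h/(h+1)+\delta$ derivatives, for every $h\ge1$ and every $0\le\delta<1$. The conditions are always sufficient. They are necessary when the coefficients are analytic, and for smooth coefficients when $\delta\le2/3$. The bound $2/3$ is sharp.
\end{abstract}

\section{Introduction}
We are concerned with the loss of derivatives of the Grushin operators
\begin{equation}\label{P}
P=D_{x_1}^2+a(x)x_1^{2h}\Delta_{x'}+x_1^{h-1}B(x_1,x',D_{x'}),\qquad x=(x_1,x')\in\R\times\R^{n-1}.
\end{equation}
Here $D=-i\partial$, $h\ge1$ is an integer, $a>0$ is smooth and $\Delta_{x'}=\sum_{j\ge2}D_{x_j}^2$. The operator $B$ is classical of order one, is smooth in $x_1$, and has a complex principal symbol $b_1$. If $B$ is not differential, we cut its symbol off in a cone around $\xi'=0$, so that $P$ is a properly supported pseudodifferential operator. We say that $P$ is \emph{hypoelliptic with loss $\gamma$} if
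\[
u\in\mathcal D'(\R^n),\quad Pu\in H^s_{\rm loc}(\Omega)\ \Longrightarrow\ u\in H^{s+2-\gamma}_{\rm loc}(\Omega)
\]
for all real $s$ and all open $\Omega$. We always write $\gamma=\frac{2h}{h+1}+\delta$.

A point $\vr=(x',\xi')\in T^*\R^{n-1}\setminus0$ will be called \emph{degenerate} if the localized operator
\[
P_\vr=D_t^2+a(0,x')|\xi'|^2t^{2h}+b_1(0,\vr)t^{h-1}
\]
is not injective in $L^2(\R)$. Without degenerate points one can take $\delta=0$ \cite{Gr}. When such points occur and $h=1$, Helffer \cite{He} settled the case $\delta=1/2$, and Parenti and Parmeggiani \cite{PP} reduced larger losses to a problem in the variables $x'$. For $h>1$ the corresponding reduction is due to Mughetti \cite{M} (see also \cite{BMT}). His main result \cite[Theorem 2.9]{M} shows that $\delta\ge1/(h+1)$ for even $h$ and $\delta\ge2/(h+1)$ for odd $h$. It characterizes the operators attaining this bound if $h\ne3$, and gives a sufficient condition if $h=3$. Larger losses are computed in \cite{M} for some models, and $\delta=1/2$ is treated when $a$ and $B$ do not depend on $x_1$.

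We treat all $h$ and the whole range $0\le\delta<1$. Near a degenerate point, perturbation theory in one variable produces a scalar function $p(\vr,\e)$, a polynomial of degree at most $h$ in a small parameter $\e$. Theorem \ref{main} gives two conditions on the iterated Poisson brackets of $\re p$ and $\im p$ that imply hypoellipticity with loss $\gamma$. They are also necessary if the coefficients are analytic, or if $\delta\le2/3$. This contains the criteria of \cite[Theorem 2.9]{M} and settles the case $h=3$. For smooth coefficients and $\delta>2/3$ we do not obtain an exact characterization. There the conditions are necessary up to an arbitrarily small change in one exponent, and an example shows that this change cannot be avoided. At $\delta=1$ the answer is no longer determined by $a$ and $b_1$ (Remark \ref{one}).

If $p$ does not depend on $\e$, as happens for $h=1$, the scalar problem is solved by the theorem of Egorov and H\"ormander \cite{E}, \cite[Chapter XXVII]{Ho}. That theorem does not cover our symbols, for which condition $(\overline\Psi)$ is not necessary. Terms of fractional order were allowed in \cite{Ho66} for the loss $1/2$. Our proof uses a cone of representations of a nilpotent group. This idea is due to Helffer and Nourrigat \cite{HN}, and Nourrigat \cite{N1,N2} developed it for pseudodifferential systems, in connection with Egorov's theorem. See also \cite{BCN} for the role of the brackets, and \cite{Heb,AMY,Mo} for maximal estimates. We need symbols that depend on the parameter, explicit conditions, and their necessity for an estimate that is not assumed to be maximal, so we prove the scalar theorem in full. We also borrow the wave packets of \cite{CF} and the choice of scale from Simon's proof of the Schauder estimates \cite{Si}.

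Section \ref{general} contains the reduction to $p$ and the main theorem, and Section \ref{examples} contains the examples. Appendix I provides the tools from representation theory. Appendix II proves the scalar theorem on which the main result rests.

\section{The general case}\label{general}
Put $\nu=n-1$ and $\cB=\{f\in L^2(\R):D_t^2f,\ t^hD_tf,\ t^{2h}f\in L^2\}$. Recall that $P_\vr:\cB\to L^2$ is Fredholm of index zero, that its kernel has dimension at most one, and that it is globally elliptic, so that $f\in\cB$ and $P_\vr f\in\cS$ imply $f\in\cS$ (see \cite{Gr,M}).

Let $\vr_0$ be degenerate. Choose $\phi_1,\phi_2\in\cS(\R)$, depending smoothly on $\vr$, which at $\vr_0$ span the kernels of $P_{\vr_0}$ and $P_{\vr_0}^*$ respectively. They may be taken independent of $\vr$. For $\vr$ near $\vr_0$ the map
\begin{equation}\label{system}
(f,c)\longmapsto\big(P_\vr f+c\phi_2,\ \la f,\phi_1\ra\big)
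\end{equation}
is an isomorphism of $\cB\times\C$ onto $L^2\times\C$, and of $\cS\times\C$ onto itself. Hence the equations
\begin{equation}\label{recursion}
P_\vr\psi_j+\sum_{i=1}^j\frac{t^i}{i!}\Big(\partial_{x_1}^ia(0,x')|\xi'|^2t^{2h}+\partial_{x_1}^ib_1(0,\vr)t^{h-1}\Big)\psi_{j-i}=\ell^{(j)}\phi_2,
\end{equation}
with $\la\psi_0,\phi_1\ra=1$ and $\la\psi_j,\phi_1\ra=0$ for $j>0$, determine $\psi_j\in\cS$ and $\ell^{(j)}\in\C$ as smooth functions of $\vr$. We set
\begin{equation}\label{p}
p(\vr,\e)=\sum_{j=0}^h\e^j\ell^{(j)}(\vr),\qquad \hbar=\e^{h+1}.
\end{equation}
For the functions $\phi_1,\phi_2$ of \cite{M} and $j\le h$, $\ell^{(j)}$ is the symbol denoted there by $\ell_{(2-j)/(h+1)}$.

\begin{remark}\label{constant}\rm
Take $\phi_1,\phi_2$ independent of $\vr$. The inverse of \eqref{system} is then holomorphic in the two coefficients of $P_\vr$. So $\ell^{(0)},\dots,\ell^{(h)}$ are real analytic whenever $\partial_{x_1}^ia$ and $\partial_{x_1}^ib_1$, $i\le h$, are real analytic on $x_1=0$. Also, if $h$ is odd, parity in $t$ gives $\ell^{(j)}=0$ for odd $j$.
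\end{remark}

By a \emph{symbol} we mean a family of functions, indexed by small $\hbar>0$, that is bounded in $C_b^\infty(\R^{2\nu})$. For symbols, $O(\hbar)$ refers to all derivatives. We write $f^w=f^w(x',\hbar D_{x'})$ for the Weyl quantization, and we extend $p$ to a symbol. Consider the property
\[
(E_\delta)\qquad \hbar^\delta\|\chi^wf\|\le C\big(\|p^wf\|+\hbar\|f\|\big),\qquad f\in L^2(\R^\nu),\ \hbar\text{ small},
\]
for some real $\chi\in C_0^\infty$ equal to $1$ near $\vr_0$. Applying it to $\chi_1^wf$, we see that the support of $\chi$ can be shrunk. We also see that $(E_\delta)$ is unchanged if $p$ is replaced near $\vr_0$ by $ep+O(\hbar)$, where $e$ is a symbol bounded away from zero.

The next statement is a semiclassical form of \cite[Theorem 2.6]{M}. It is proved by the method of Grushin and Sj\"ostrand \cite{Gr,Sj}.

\begin{proposition}\label{reduction}
Let $0\le\delta<1$. Then $P$ is hypoelliptic with loss $\frac{2h}{h+1}+\delta$ if and only if $(E_\delta)$ holds at every degenerate point.
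\end{proposition}
\pf
Fix any $\vr_0$, make the unitary change of variable $x_1=\e t$, and put
\[
\cP=D_t^2+a(\e t,x')|\xi'|^2t^{2h}+b_1(\e t,\vr)t^{h-1}.
\]
We modify the functions $a|\xi'|^2$ and $b_1$ of $(x_1,\vr)$ outside a small neighborhood of $(0,\vr_0)$, so that they are constant off a compact set and everywhere close to their values at that point. Then $\cP$ is a symbol with values in $\mathcal L(\cB,L^2)$, uniformly close to $P_{\vr_0}$. In particular
\begin{equation}\label{elliptic}
\|u\|_\cB\le C(\|\cP^wu\|+\|u\|),
\end{equation}
where $\|\cdot\|_\cB$ is the norm of $L^2(\R^\nu;\cB)$. Let $\vartheta(x_1)$ and $\chi(\vr)$ be cutoffs with small supports, equal to $1$ near $0$ and $\vr_0$. Up to $O(\hbar^\infty)$, the kernel of $\chi^w$ may be taken compactly supported. The symbolic calculus gives
\begin{equation}\label{errors}
\|\e^2P\vartheta\chi^wu-\vartheta\chi^w\cP^wu\|+\|(1-\vartheta)u\|+\|\hbar^2D_{x_1}^2u\|\le C\hbar\|u\|_\cB .
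\end{equation}
Here we use that $|t|\ge c/\e$ where $\vartheta\ne1$, that $\hbar^2D_{x_1}^2=\e^{2h}D_t^2$, and that the conic cutoff in $B$ only acts where $|\xi_1|\ge c/\hbar$.

We first show that hypoellipticity with loss $\gamma$ is equivalent to the validity, at every $\vr_0$, of
\begin{equation}\label{Eprime}
\hbar^\delta\|\chi^wu\|_\cB\le C\big(\|\cP^wu\|+\hbar\|u\|_\cB\big).
\end{equation}
Put $m=2-\gamma=\frac2{h+1}-\delta$. By the closed graph theorem, hypoellipticity gives $\|v\|_m\le C(\|Pv\|_0+\|v\|_{-2})$ for $v\in H^2$ supported in a fixed compact set. Take $v=\vartheta\chi^wu$. The part of $v$ with frequencies outside $C^{-1}\le\hbar|\xi|\le C$ has norm $O(\hbar)\|u\|_\cB$. Multiplying the estimate by $\e^2$ and using \eqref{errors} and \eqref{elliptic}, we obtain \eqref{Eprime}.

Conversely, assume \eqref{Eprime} and let $Pu\in H^s$ near $(0,x_0')$, where $\vr_0=(x_0',\xi_0')$. By ellipticity, $u$ is microlocally in $H^{s+2}$ off $x_1=\xi_1=0$. Let $u'=\Psi u$, where $\Psi$ is a classical cutoff of order $0$ with small support, microlocally equal to the identity near $(0,x_0';0,\xi_0')$. For $\chi$ supported close to $\vr_0$ we then have $\hbar^{-s}\|\chi^wPu'\|\in L^2(d\hbar/\hbar)$, and $\|\chi^wu'\|_\cB=O(\hbar^{-N})$ for some $N$. If $\chi_1=1$ near the support of $\chi$, then \eqref{errors} and \eqref{Eprime} yield
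\[
\|\chi^wu'\|_\cB\le C\hbar^m\|\chi_1^wPu'\|+C\hbar^{1-\delta}\|\chi_1^wu'\|_\cB+O(\hbar^\infty).
\]
Since $\delta<1$, finitely many iterations give $\hbar^{-s-m}\|\chi^wu'\|\in L^2(d\hbar/\hbar)$. Thus $u\in H^{s+m}$ at $(0,x_0';0,\xi_0')$, as required.

If $\vr_0$ is not degenerate, $\cP^w$ is uniformly invertible and \eqref{Eprime} holds. If it is degenerate, the map \eqref{system}, with $\cP$ in place of $P_\vr$ and with $\phi_1,\phi_2$ extended close to their values at $\vr_0$, has a uniformly bounded inverse $\left(\begin{smallmatrix}E&K^-\\K^+&-\ell\end{smallmatrix}\right)$. Its entries are symbols. With $H=\la\cdot,\phi_1\ra$ we have
\[
\cP K^-=\phi_2\ell,\qquad HK^-=1,\qquad E\cP+K^-H=I,\qquad K^+\cP=\ell H.
\]
Modulo $O(\hbar)$, the quantized operators satisfy the same identities and commute with $\chi^w$. Taking $u=(K^-)^wf$ in one direction and $f=H^wu$ in the other, we find that \eqref{Eprime} is equivalent to $(E_\delta)$ for $\ell$. Finally, by \eqref{recursion} and Taylor's formula, near $\vr_0$ the system maps $(\sum_{j\le h}\e^j\psi_j,-p)$ to $(O(\hbar),1)$. Hence $\ell=p+O(\hbar)$ there.
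\fine

We now formulate the conditions. Let
\[
\kappa=1-\delta,\qquad r=\lfloor1/\kappa\rfloor,\qquad \{f,g\}=\partial_{\xi'}f\cdot\partial_{x'}g-\partial_{x'}f\cdot\partial_{\xi'}g.
\]
For $z\in\C$ with $|z|=1$, put $p_1^z=\re(zp)$ and $p_2^z=\im(zp)$. For a word $I=i_1\dots i_m$ in the letters $1,2$, of length $|I|=m$, put
\[
p_I^z=\{p^z_{i_1},\{\dots,\{p^z_{i_{m-1}},p^z_{i_m}\}\dots\}\},\qquad q_I^z=\hbar^{|I|\kappa-1}p_I^z.
\]
We omit $z$ when $z=1$. The word $1^k2$ consists of $k$ ones followed by a two. Let $\mathcal J_k$ be the set of words of length at most $r$ which are longer than $k+1$ or contain the letter $2$ at least twice. Define
\[
\mu=\sum_{|I|\le r}|q_I|^{1/|I|},\qquad N_k^z=\sum_{I\in\mathcal J_k}|q_I^z|^{1/|I|}.
\]
The following conditions refer to some neighborhood $\mathcal U$ of $\vr_0$, and $0\le\theta<1$.
\begin{itemize}
\item[$(H1)$] There is $c>0$ such that $\mu\ge c$ on $\mathcal U$ for all small $\hbar$.
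\item[$(H2)_\theta$] For every odd $k<r$, every $z$, and all sequences $\vr_j\in\mathcal U$, $\hbar_j\to0$,
\[
N_k^z=o(\mu^{1-\theta})\quad\Longrightarrow\quad\liminf_{j\to\infty}\ q^z_{1^k2}/\mu^{k+1}\ge0 .
\]
\end{itemize}
Informally, $(H2)_0$ says that $zp^w$ never behaves like $D_t+iF(t)$, with $F$ a real polynomial of odd degree and negative leading coefficient.

\begin{theorem}\label{main}
Let $P$ be the operator \eqref{P}, let $0\le\delta<1$, and let $p$ be defined by \eqref{p}.
\begin{itemize}
\item[$(I)$] If $(H1)$ and $(H2)_0$ hold at every degenerate point, then $P$ is hypoelliptic with loss $\frac{2h}{h+1}+\delta$.
\item[$(II)$] If $P$ is hypoelliptic with this loss, then $(H1)$ and all the conditions $(H2)_\theta$, $0<\theta<1$, hold at every degenerate point.
\item[$(III)$] Suppose that $\delta\le2/3$, or that $\ell^{(0)},\dots,\ell^{(h)}$ are real analytic. Then $P$ is hypoelliptic with this loss if and only if $(H1)$ and $(H2)_0$ hold at every degenerate point.
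\item[$(IV)$] There is an operator \eqref{P} with smooth coefficients which, for every $\delta\in(2/3,1)$, is hypoelliptic with this loss and violates $(H2)_0$.
\end{itemize}
\end{theorem}
Statements $(I)$--$(III)$ follow from Proposition \ref{reduction} and Theorem \ref{scalar}. For the same reason, in $(I)$ and $(II)$ one may replace $p$ by $ep+O(\hbar)$ as above. Statement $(IV)$ is proved in Section \ref{flat}.

\begin{corollary}\label{cor}
Let the coefficients be smooth.
\begin{itemize}
\item[$(i)$] If $\delta<2/3$, then $P$ is hypoelliptic with loss $\frac{2h}{h+1}+\delta$ if and only if, near every degenerate point, for some $c>0$ and all small $\e$,
\begin{equation}\label{simple}
|p|^2+\hbar\{\re p,\im p\}\ge c\,\hbar^{2\delta}.
\end{equation}
\item[$(ii)$] Let $h=3$, with $\phi_1,\phi_2$ as in Remark \ref{constant} or in \cite{M}. Then $P$ is hypoelliptic with loss $2$ if and only if at every degenerate point $\vr_0$ either $\{\re\ell^{(0)},\im\ell^{(0)}\}(\vr_0)>0$, or $|\ell^{(0)}+s\ell^{(2)}|\ge cs$ near $\vr_0$ for some $c>0$ and all small $s>0$.
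\item[$(iii)$] If the values of $p$ omit a fixed open sector with vertex $0$, then $(H1)$ implies $(H2)_0$, for any $\delta<1$.
\end{itemize}
\end{corollary}
\pf
Inequality \eqref{simple} reads $q_1^2+q_2^2+q_{12}\ge c$. If $r=1$, then $q_{12}\to0$ and this is $(H1)$. If $r=2$, then $N_1^z=0$ and $(H2)_0$ says that $q_{12}\ge-o(1)\mu^2$. So $(H1)$ and $(H2)_0$ imply \eqref{simple}. Conversely, \eqref{simple} implies $(H1)$, and it implies $(H2)_0$ by Remark \ref{orbit}. That remark also proves $(iii)$.

In $(ii)$ we have $\delta=1/2$ and $\ell^{(1)}=0$. With $s=\e^2$, \eqref{simple} becomes
\[
|\ell^{(0)}+s\ell^{(2)}|^2+s^2\{\re\ell^{(0)},\im\ell^{(0)}\}\ge cs^2.
\]
This holds if the bracket is positive at $\vr_0$. If the bracket vanishes at $\vr_0$, it is equivalent to the second alternative. If the bracket is negative, $\ell^{(0)}$ is a submersion to $\C$ vanishing at $\vr_0$. Then $\ell^{(0)}+s\ell^{(2)}$ has zeros tending to $\vr_0$, so both the inequality and the second alternative fail.
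\fine

\section{Examples}\label{examples}
Let $h$ be even, $a=1$ and $b_1=|\xi'|(\beta_0+x_1\beta_1)$, where $\beta_0,\beta_1$ are functions of $\vr$, homogeneous of degree $0$. The degenerate points are those where $\beta_0$ equals an odd multiple $\beta_*$ of $h+1$ (see \cite{Me} and \cite[Section 2]{M}). A dilation of $t$ turns $\cP$ into a positive multiple of
\[
D_t^2+t^{2h}+\beta_0t^{h-1}+\sigma t^h,\qquad\sigma=\e|\xi'|^{-1/(h+1)}\beta_1.
\]
Take for $\phi_1=\phi_2$ the real normalized null function $\phi$ at $(\beta_0,\sigma)=(\beta_*,0)$. The entry $\ell$ of the inverse system is then holomorphic in $(\beta_0,\sigma)$ and real for real arguments. At $(\beta_*,0)$,
\[
\partial_\sigma\ell=\int t^h\phi^2dt>0,\qquad
\partial_{\beta_0}\ell=\int t^{h-1}\phi^2dt=-\beta_*^{-1}\big(\|\phi'\|^2+\|t^h\phi\|^2\big)\ne0.
\]
By the implicit function theorem, up to an invertible factor and $O(\hbar)$,
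\begin{equation}\label{model}
p=\beta_0-\beta_*-F(\sigma),
\end{equation}
where $F$ is holomorphic with real Taylor coefficients, $F(0)=0$ and $F'(0)\neq0$.

\subsection{A family of differential operators}
\begin{proposition}
Let $h$ be even, $k\ge1$, and
\[
P=D_1^2+x_1^{2h}(D_2^2+D_3^2)+x_1^{h-1}\big(2(h+1)+ix_1x_2^k\big)D_3\qquad\text{in }\R^3.
\]
If $k$ is even, $P$ is hypoelliptic with loss
\[
\frac{2h}{h+1}+1-\frac{h}{(h+1)(k+1)},
\]
and with no smaller loss. If $k$ is odd, no $\delta<1$ is possible.
\end{proposition}
\pf
The degenerate points are given by $2|\xi_3|=|\xi'|$, and $\partial_{\xi_2}\beta_0\ne0$ there. In \eqref{model}, $p_2$ is $\e x_2^k$ times an invertible symbol, and $p_1=\beta_0-\beta_*+O(\e^2x_2^{2k})$. Thus $|p_{1^k2}|\ge c\e$ near $x_2=0$, and $|p_2|\ge c\e$ near the other degenerate points. At a degenerate point with $x_2=0$, the $p_I$ with $|I|\le k$ vanish. The others are $O(\e)$, and $O(\e^2)$ if $I$ contains $2$ twice. Since $|q_I|^{1/|I|}=\hbar^\kappa|p_I/\hbar|^{1/|I|}$, condition $(H1)$ holds everywhere exactly when $\kappa\le h/((h+1)(k+1))$.

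For even $k$, $p_2$ has constant sign and Corollary \ref{cor}$(iii)$ applies. For odd $k$, suppose that $(H1)$ holds. Then $k<r$, and at the points just considered $N_k=o(\mu)$ and $|q_{1^k2}|\ge c\mu^{k+1}$. The sign of $q_{1^k2}$ changes with that of $\xi_2$, so $(H2)_0$ fails at one of them. In fact $N_k/\mu$ is bounded by a positive power of $\hbar$, so $(H2)_\theta$ fails for small $\theta>0$, and Theorem \ref{main}$(II)$ applies.
\fine

\subsection{The threshold $2/3$}\label{flat}
We prove Theorem \ref{main}$(IV)$. Let $h=2$, $n=4$ and $\beta_*=3$. Let $M(\xi')\ge|\xi_2|$ be smooth, positive, homogeneous of degree one, and equal to $|\xi_4|$ near the $\xi_4$-axis. With $y=\xi_3/M$ and $g(y)=\exp(-y^{-4})$, set
\[
\beta_0=3+\frac{\xi_2}{M}+i\big(x_2^2+y^2g(y)^2\big),\qquad
\beta_1=\frac{i}{F'(0)}\Big(\frac{|\xi'|}{M}\Big)^{1/3}g(y).
\]
The degenerate points are given by $x_2=\xi_2=\xi_3=0$. Near them put $\e_1=\e|\xi_4|^{-1/3}$. Modulo $O(\hbar)$, \eqref{model} becomes
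\[
p=\xi_2/|\xi_4|+c_2\e_1^2g^2+i(x_2^2-w),\qquad w=\e_1g-y^2g^2,\qquad c_2\in\R.
\]
If $g\le\e_1$, then $w\le\e_1^2$. Otherwise $y^{-4}\le|\log\e_1|$, and we use $w\le\e_1^2/(4y^2)$. In both cases $w\le C\hbar^{2/3}|\log\hbar|^{1/2}$.

After a Fourier transformation in $(x_3,x_4)$, $p^w$ is a first order ordinary differential operator in $x_2$. We integrate the equation $p^wu=f$ from $+\infty$ and use $\int_x^{x+s}t^2dt\ge s^3/12$. With $\hbar_1=\hbar/|\xi_4|$, Young's inequality gives
\[
\|u\|\le\frac{\|f\|}{\hbar_1}\int_0^\infty e^{(ws-s^3/12)/\hbar_1}ds
\le C\hbar^{-2/3}\exp\big(C|\log\hbar|^{3/4}\big)\|f\|.
\]
So $(E_\delta)$ holds for every $\delta\in(2/3,1)$, and Proposition \ref{reduction} gives the hypoellipticity.

On the other hand, choose $y\to0$ with $2y^2g(y)=\e_1$. Then $w=\e_1^2/(4y^2)$, so $w/\hbar^{2/3}\to\infty$. At the zero of $p$ with $x_2=-\sqrt w$ we have $p_{12}\le-c\sqrt w$, whence $|p_{12}/\hbar|^{1/2}\hbar^{1/3}\to\infty$. For $|I|\ne2$ we have $|p_I/\hbar|^{1/|I|}=O(\hbar^{-1/3})$ there. Thus $N_1=o(\mu)$ and $q_{12}\le-c\mu^2$, and $(H2)_0$ fails. The same holds for $ep+O(\hbar)$, hence for the symbol \eqref{p}.
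\fine

\begin{remark}\label{one}\rm
The operators $D_1^2+x_1^{2h}D_2^2+x_1^{h-1}(\beta_*D_2+c)$, $c\in\C$, all have the same $a$ and $b_1$. For $c\neq0$ the reduced operator of \cite[Theorem 2.6]{M} is elliptic of order $\frac2{h+1}-1$, because $\int t^{h-1}\phi^2dt\ne0$. So they are hypoelliptic with $\delta=1$. For $c=0$, superposing null functions of $P_\vr$ gives singular solutions. Hence no criterion in terms of $a$ and $b_1$ extends to $\delta=1$.
\end{remark}

\appendix
\section{Appendix I. Approximate representations}
Let $\g$ be the free nilpotent Lie algebra of step $s$ with finitely many generators $Y_a$, and let $G=\exp\g$. We write $Y_I$ for the iterated brackets, $\g_{\ge m}$ for the span of those with $|I|\ge m$, $\tau\cdot g$ for the dilations, and $|g|$ for a homogeneous norm. Let $\pi_\lambda$ be the Kirillov representation attached to $\lambda\in\g^*$. We use three facts, valid for all simply connected nilpotent groups.
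\begin{itemize}
\item[(K1)] \cite[Chapter 4]{CG}, \cite{HN}. One can realize $\pi_\lambda$ on $L^2(\R^d)$, $d\ge0$, with smooth vectors $\cS(\R^d)$, so that
\[
d\pi_\lambda(Y)=\sum_{m=1}^dc_m(Y;t_1,\dots,t_{m-1})\partial_{t_m}+ic_0(Y;t).
\]
The $c_m$ are real polynomials in $t$. If $d\ge1$, then $c_1$ is a nonzero linear form vanishing on $[\g,\g]$. If $d\pi_\lambda(Y)$ is scalar, it equals $i\lambda(Y)$. The operators $\pi_\lambda(f)$, $f\in C_0^\infty(G)$, are compact.
\item[(K2)] The Kirillov map $\g^*/G\to\widehat G$ is a homeomorphism \cite{Br}. We use this as follows. Let $\Gamma\subset\g^*$ be closed and $G$-invariant, and put $\|f\|_\Gamma=\sup_{\lambda\in\Gamma}\|\pi_\lambda(f)\|$. Let $V$ be a unitary representation with a cyclic vector $v$, and suppose that $\re\la V(f)v,v\ra\le\|f\|_\Gamma\|v\|^2$ for all $f\in C_0^\infty(G)$. Then $V$ is a direct integral of representations $\pi_\lambda$, $\lambda\in\Gamma$. We say that $V$ is \emph{supported in} $\Gamma$.
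\item[(K3)] If $\mathfrak k$ is a subalgebra and $\lambda_0([\mathfrak k,\mathfrak k])=0$, the representation induced from the character $e^{i\lambda_0}$ of $\exp\mathfrak k$ is a direct integral of $\pi_\lambda$ with $\lambda\in\lambda_0+\mathfrak k^\perp$ \cite{CGG}.
\end{itemize}

Given bounded selfadjoint operators $B_a$, define $B_{aI}=i[B_a,B_I]$. Let $\sigma$ be the linear map on $\g$ with $\sigma(Y_I)=iB_I$ for $|I|\le s$, and put $U(\exp Y)=e^{\sigma(Y)}$. We call $U$ an \emph{approximate representation with error} $\Theta$ if $\|B_I\|\le C_I\Theta$ for all $|I|>s$.

\begin{lemma}\label{law}
Locally uniformly in $g,g'$ and $Y$, the following hold in operator norm, with derivatives taken at $t=0$:
\begin{gather*}
\partial_tU(\exp(tY)g)=\sigma(Y)U(g)+O(\Theta),\qquad
\partial_tU(g\exp tY)=U(g)\sigma(Y)+O(\Theta),\\
U(g)U(g')=U(gg')+O(\Theta).
\end{gather*}
\end{lemma}
\pf
Write $\exp(tY)g=\exp Z(t)$. Then $(\partial_te^{\sigma Z})e^{-\sigma Z}=\int_0^1e^{\tau\sigma Z}\sigma(Z')e^{-\tau\sigma Z}d\tau$. Expand the integrand in $\tau$ to order $s$. Since the exponentials are unitary, the result is
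\[
\sigma\Big(\sum_{m<s}\frac{(\ad Z)^mZ'}{(m+1)!}\Big)+O(\Theta)=\sigma(Y)+O(\Theta).
\]
This is the first formula. The second follows by taking adjoints, and the third by differentiating $e^{-t\sigma Y}U(\exp(tY)g')$.
\fine

Let $V_j$ be approximate representations with errors tending to $0$, or true unitary representations. A bounded sequence $v_j$ is \emph{regular} if
\[
\lim_{\tau\to0}\limsup_{j}\sup_{|g|\le\tau}\|V_j(g)v_j-v_j\|=0.
\]
Fix a free ultrafilter. The $V_j$ define a unitary representation $V$ on the ultraproduct of the Hilbert spaces. If $v$ is the class of a regular sequence, $V$ is strongly continuous on the closed span of $V(G)v$. We call this cyclic representation the \emph{limit} $(V,v)$ of $(V_j,v_j)$. Along a subsequence, $\la V_j(g)v_j,v_j\ra\to\la V(g)v,v\ra$ locally uniformly.

In the rest of this appendix there are two generators, $s=r$, and $A=Y_1+iY_2$. We regard $A$ also as a left invariant vector field. We call $v$ a \emph{null vector} of $V$ if $A(V(\cdot)v)=0$ in the sense of distributions on $G$. The real elements $Y_1^z,Y_2^z$ are defined by $Y_1^z+iY_2^z=zA$.

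\begin{lemma}\label{blowup}
Let $U_j$ be approximate representations with errors $\Theta_j\to0$, or true representations with $\sigma_j=dU_j$. Let $u_j$ be unit vectors, smooth in the second case, such that
\[
\sigma_j(A)u_j\to0,\qquad \sup_{|g|\le1}\|U_j(g)u_j-u_j\|\ge c>0.
\]
Then there are $\tau_j\in(0,1]$, $a_j\ge c\tau_j^{1/2}$ and $g_0\in G$ with the following property. If
\[
V_j(g)=U_j(\tau_j\cdot g),\qquad v_j=(V_j(g_0)u_j-u_j)/a_j,
\]
then $v_j$ is regular, and its limit $v$ is a null vector of $V$ which is not $G$-invariant.
\end{lemma}
\pf
Let $\omega_j(\tau)=\sup_{|g|\le\tau}\|U_j(g)u_j-u_j\|$. For fixed $j$ this is $O(\tau)$, so $\tau^{-1/2}\omega_j(\tau)$ attains its maximum on $(0,1]$ at some $\tau_j$. Put $a_j=\omega_j(\tau_j)\ge c\tau_j^{1/2}$ and $b_j(g)=(V_j(g)u_j-u_j)/a_j$. By maximality, and since $\omega_j\le2$,
\[
\sup_{|g|\le1}\|b_j(g)\|=1,\qquad\|b_j(g)\|\le C|g|^{1/2}\quad(g\in G).
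\]
The error of $V_j$ is $O(\tau_j\Theta_j)=o(a_j)$. So Lemma \ref{law} gives, locally uniformly,
\[
b_j(gg')=V_j(g)b_j(g')+b_j(g)+o(1),\qquad Ab_j=o(1).
\]
In particular the $b_j$ are asymptotically equicontinuous, and each sequence $b_j(g')$ is regular. In the ultraproduct we obtain a continuous map $b\not\equiv0$ with
\[
b(gg')=V(g)b(g')+b(g),\qquad\|b(g)\|\le C|g|^{1/2},\qquad Ab=0.
\]
Take the largest $m$ such that $b$ does not vanish on $\exp\g_{\ge m}$, and choose $g_0$ in this subgroup with $v=b(g_0)\ne0$. Commutators with $g_0$ lie in $\exp\g_{\ge m+1}$, so $b(gg_0)=b(g_0g)$. That is,
\[
V(g)v=(V(g_0)-I)b(g)+v.
\]
Hence $v$ is a null vector. If $v$ were invariant, we would have $b(g_0^N)=Nv$, contrary to $\|b(g_0^N)\|=O(N^{1/2})$.
\fine

\begin{lemma}\label{onevariable}
Let $\Gamma\subset\g^*$ be closed and invariant under $G$ and under dilations. Suppose that a representation supported in $\Gamma$ has a null vector which is not invariant. Then there are $\lambda\in\Gamma$, $|z|=1$ and an odd $k<r$ such that
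\begin{equation}\label{bad}
\lambda(Y^z_{1^k2})<0,\qquad\lambda(Y_I^z)=0\quad(I\in\mathcal J_k).
\end{equation}
\end{lemma}
\pf
Being a null vector can be tested on countably many functions on $G$. So the direct integral decomposition gives $\lambda\in\Gamma\setminus0$ such that $\pi_\lambda$ has a null vector $u\ne0$. The \emph{degree} of $\lambda$ is the largest $m$ with $\lambda|_{\g_{\ge m}}\ne0$. Choose such a $\lambda$ of minimal degree $m$. In the realization (K1), $u\in L^2(\R^d)$ solves $Lu=0$ as a distribution, where $L=d\pi_\lambda(A)$. The case $d=0$ is impossible, since then $\lambda(Y_1)+i\lambda(Y_2)\ne0$.

Suppose that $d\ge2$. We claim that there are unit vectors $u_j$ tending weakly to $0$ with $Lu_j\to0$ in $L^2$. If not, the $L^2$ kernel of $L$ is finite dimensional, and for some ball $K$
\[
\|w\|\le C\big(\|Lw\|+\|w\|_{L^2(K)}\big)\qquad\text{whenever }w,Lw\in L^2.
\]
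Apply this to $w=f_R(t_1)^\alpha f_R(t_2)^\beta u$, where $f_R(t)=R\tanh(t/R)$, and let $R\to\infty$. The coefficients of $\partial_{t_1}$ and $\partial_{t_2}$ in $L$ are a constant $c_1\ne0$ and a polynomial $c_2(t_1)$. So induction on $\beta$, and on $\alpha$ for fixed $\beta$, shows that $t_1^\alpha t_2^\beta u\in L^2$ for all $\alpha,\beta$. But $L$ commutes with multiplication by $Z=t_2-c_1^{-1}\int_0^{t_1}c_2$. The functions $Z^Nu$ are then linearly independent elements of the kernel. This contradiction proves the claim.

We may take $u_j\in C_0^\infty$. Indeed, for large $N$ the commutator of $L$ with a cutoff in the variables $(t_1/R,t_2/R^N,\dots,t_d/R^{N^{d-1}})$ tends to $0$ as $R\to\infty$, and then Friedrichs' lemma applies. Put $U_j(g)=\pi_\lambda(j^{-1}\cdot g)$, and let $f$ be a smooth probability density supported in $|g|\le1$. Each $U_j(f)$ is compact, so after passing to a subsequence of the $u_j$ we have $\|U_j(f)u_j\|\le1/2$. Thus Lemma \ref{blowup} applies. The limit $V$ is supported in $\Gamma$ by (K2). It is trivial on $\exp\g_{\ge m}$, because $\pi_\lambda$ is the character $e^{i\lambda}$ there and $\tau_j/j\to0$. Decomposing $V$, we find a nonzero element of $\Gamma$ of degree less than $m$ whose representation has a nonzero null vector. This contradicts the choice of $\lambda$.

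Hence $d=1$. For a suitable $z$ we have $d\pi_\lambda(Y_1^z)=c\partial_t+iF_1(t)$ and $d\pi_\lambda(Y_2^z)=iF(t)$, with $c>0$ and real polynomials $F_1,F$. Then $|u|$ is a multiple of $\exp(c^{-1}\int_0^tF)$. Since $u\in L^2$, $F$ has odd degree $k$ and a negative leading coefficient. Now $d\pi_\lambda(Y^z_{1^k2})=ic^kF^{(k)}$ is a nonzero scalar, so $k<r$, and $d\pi_\lambda(Y_I^z)=0$ for $I\in\mathcal J_k$. This gives \eqref{bad}.
\fine

\section{Appendix II. Lower bounds for symbols depending on $\hbar$}
Here $p$ is an arbitrary complex symbol. No regularity in $\hbar$ is assumed.

\begin{theorem}\label{scalar}
Let $0\le\delta<1$ and $\vr_0\in\R^{2\nu}$.
\begin{itemize}
\item[$(a)$] $(H1)$ and $(H2)_0$ imply $(E_\delta)$.
\item[$(b)$] $(E_\delta)$ implies $(H1)$ and $(H2)_\theta$ for all $\theta\in(0,1)$, on a neighborhood independent of $\theta$.
\item[$(c)$] $(E_\delta)$ implies $(H2)_0$ if $\delta\le2/3$, or if $p$ is a polynomial in $\e=\hbar^{1/(h+1)}$ whose coefficients are real analytic near $\vr_0$.
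\end{itemize}
\end{theorem}

We shall use operators $B_a=\hbar^{\kappa_0-1}f_a^w$, where $0<\kappa_0\le1$ and the $f_a$ are real symbols. By the symbolic calculus, $B_I=\hbar^{|I|\kappa_0-1}(f_I+O(\hbar))^w$. So they generate an approximate representation with error $\Theta=\hbar^{(s+1)\kappa_0-1}$. Define $J(\vr)\in\g^*$ by $J(\vr)(Y_I)=\hbar^{|I|\kappa_0-1}f_I(\vr)$. After a unitary dilation, $\sigma(Y)=i\Op(a_Y)$, where $\Op$ is the Weyl quantization with Planck constant $1$ and $a_Y$ is real. For bounded $Y$,
\begin{equation}\label{hessian}
a_Y(\zeta)=J(\sqrt\hbar\,\zeta)(Y)+O(\hbar^{\kappa_0}),\qquad\partial^\alpha a_Y=O(\hbar^{\kappa_0})\quad(|\alpha|\ge2).
\end{equation}
Let $e_0$ be the normalized standard Gaussian. Let $T_\zeta$ be the phase space translations, so that $T_\zeta^*\Op(a)T_\zeta=\Op(a(\zeta+\cdot))$.

\subsection{Sufficiency}
Let $K$ be a compact neighborhood of $\vr_0$ contained in an open set where $(H1)$ holds. Take two generators, $s=r$, and $Q_a=q_a^w$ for $a=1,2$. The error $\hbar^{(r+1)\kappa-1}$ tends to $0$. Let $\Gamma$ be the set of all $\lambda\in\g^*$ of the form
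\[
\lambda(Y_I)=\lim_j\tau_j^{|I|}q_I(\vr_j,\hbar_j),\qquad\tau_j>0,\quad\hbar_j\to0,\quad\operatorname{dist}(\vr_j,K)\to0.
\]
Let $\Gamma_1$ be the subset obtained with $\tau_j=1$. Both sets are closed, and $\Gamma$ is dilation invariant. By $(H1)$, the $\tau_j$ are bounded and $0\notin\Gamma_1$.

Both sets are also $G$-invariant. Indeed, the Hamilton flow of $\tau_j\hbar_j^\kappa p_a$ moves points by $O(\hbar_j^\kappa)$ in bounded time. Along it the derivative of $\tau_j^{|I|}q_I$ is $\tau_j^{|I|+1}q_{aI}$, which tends to $0$ if $|I|=r$. In the limit this is the coadjoint flow $\dot\lambda=\lambda\circ\ad Y_a$.

\begin{remark}\label{orbit}\rm
If some $\lambda\in\Gamma$ satisfies \eqref{bad}, then $(H2)_0$ fails on every neighborhood of $K$. Conversely, if $(H2)_0$ fails on $K$, the choice $\tau_j=1/\mu$ gives such a $\lambda$. On its orbit, $\lambda(Y_1)+i\lambda(Y_2)$ takes every complex value and $\lambda(Y^z_{1^k2})$ is constant. In fact, along the flow of $Y_1^z$ the value $\lambda(Y_2^z)$ is a polynomial of odd degree, while the flow of $Y^z_{1^{k-1}2}$ fixes $\lambda(Y_2^z)$ and translates $\lambda(Y_1^z)$. Such an orbit cannot lie in $\Gamma$ if $p$ omits a sector, or if $r=2$ and $q_1^2+q_2^2+q_{12}\ge0$.
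\end{remark}

Fix a real smooth $\psi$ equal to $1$ off $K$ and to $0$ near $\vr_0$. Let $\hbar_j\to0$ and $\tau_j\in(0,1]$, and let $V_j$ be generated by $\tau_jQ_1,\tau_jQ_2$. Duhamel's formula gives, locally uniformly in $g$,
\begin{equation}\label{comm}
[\psi^w,V_j(g)]=O(\tau_j\hbar_j^\kappa),\qquad V_j(g)-I=O(\tau_j/\hbar_j).
\end{equation}

\begin{lemma}\label{packets}
If $v_j$ is regular and $\psi^wv_j\to0$, then the limit $(V,v)$ is supported in $\Gamma$. It is supported in $\Gamma_1$ if all $\tau_j=1$.
\end{lemma}
\pf
The two proofs are identical. We may assume $\|v_j\|=1$. Suppose, contrary to the inequality in (K2), that $\re\la V(f)v,v\ra>\|f\|_\Gamma+3\beta$ for some $f$ and some $\beta>0$.

\emph{Step 1: passage to functions on a group.} Let $\mathfrak n$ be the Heisenberg algebra of real affine functions on $\R^{2\nu}$ under the Poisson bracket, with the representation $W(\exp l)=e^{i\Op(l)}$. Let $\widetilde G=G\times\exp\mathfrak n$, and let $d(x)$ be the distance to the identity for a left invariant Riemannian metric. Choose $\eta>0$ with $\int_G|f|(e^{\eta d/2}-1)\le\beta$. Since $\widetilde G$ has polynomial growth, there is a probability density $\mathsf w=ce^{-\eta d}$ on $\widetilde G$. On $L^2(\mathsf w)$ consider the bounded quadratic form
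\[
\mathcal Q(F)=\re\int_Gf(g)\la F(\cdot\,g),F\ra_{L^2(\mathsf w)}\,dg
\]
and the functions
\[
F_{j,\zeta}(g,n)=\la V_j(g)v_j,\ T_\zeta W(n)e_0\ra,\qquad\zeta\in\R^{2\nu}.
\]
We normalize $d\zeta$ so that $\int|\la u,T_\zeta e\ra|^2d\zeta=\|u\|^2\|e\|^2$. Expanding in Hermite functions, we also get
\begin{equation}\label{bessel}
\int|\la u,T_\zeta e_\zeta\ra|^2d\zeta\le C\|u\|^2\quad\text{if the family $e_\zeta$ is bounded in }\cS.
\end{equation}
Let $l_{j,\zeta}Y\in\mathfrak n$ be the first order Taylor polynomial of $a_Y(\zeta+\cdot)$ at $0$. Denote by $Z^R$ the right invariant field of $Z\in\g\oplus\mathfrak n$. Along a subsequence the following statements hold.
\begin{enumerate}
\item $\int\|F_{j,\zeta}\|^2d\zeta=1$ and $\int\mathcal Q(F_{j,\zeta})d\zeta\to\re\la V(f)v,v\ra$. This follows from the normalization of $d\zeta$ and Lemma \ref{law}.
\item The set $\sqrt{\hbar_j}\,\zeta\notin K$ contributes $o(1)$ to the first integral. Indeed, there $T_\zeta^*(1-\psi^w)T_\zeta W(n)e_0=O(\sqrt{\hbar_j})$ in $\cS$. Now use \eqref{bessel} and $\psi^wV_j(g)v_j\to0$.
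\item For each $c>0$ there is a finite rank projection $\Pi$ with $\limsup_j\int\|(I-\Pi)F_{j,\zeta}\|^2d\zeta\le c$. Indeed, by regularity the maps $x\mapsto F_{j,\cdot}(x)\in L^2(d\zeta)$ are bounded and asymptotically equicontinuous. So we can let $\Pi$ average over the cells of a fine partition of a large compact set.
\item For each $Y$ and each compact $\mathcal C\subset\widetilde G$, $\int\|(Y,l_{j,\zeta}Y)^RF_{j,\zeta}\|^2_{L^2(\mathcal C)}d\zeta\to0$. Indeed, up to the error in Lemma \ref{law}, this derivative is
\[
i\big\la V_j(g)v_j,\ T_\zeta\Op\big(a_Y(\zeta+\cdot)-l_{j,\zeta}Y\big)W(n)e_0\big\ra,
\]
and \eqref{hessian} and \eqref{bessel} apply.
\end{enumerate}

\emph{Step 2: choice of a point.} Consider the probability measure $\|F_{j,\zeta}\|^2d\zeta$. By 1, the set where $\mathcal Q(F_{j,\zeta})>(\|f\|_\Gamma+2\beta)\|F_{j,\zeta}\|^2$ has measure bounded below. Apply Chebyshev's inequality to 2, to 4 for a basis of $\g$, and to 3 for a rapidly decreasing sequence of constants $c$. A diagonal argument gives $\zeta_j$ in this set such that $\sqrt{\hbar_j}\,\zeta_j\in K$, the functions $F_j=F_{j,\zeta_j}/\|F_{j,\zeta_j}\|$ are relatively compact in $L^2(\mathsf w)$, and $(Y,l_{j,\zeta_j}Y)^RF_j\to0$ in $L^2_{\rm loc}$ uniformly for bounded $Y$. Passing to a subsequence, we have $F_j\to F$ with
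\begin{equation}\label{toobig}
\|F\|=1,\qquad\mathcal Q(F)\ge\|f\|_\Gamma+2\beta.
\end{equation}
We may also assume that the graphs $\mathfrak k_j$ of the maps $l_{j,\zeta_j}$ converge to a subspace $\mathfrak k_0$ of $\g\oplus\mathfrak n$. Then $Z^RF=0$ for $Z\in\mathfrak k_0$, and $(0,1)^RF=-iF$.

\emph{Step 3: the induced representation.} Let $\mathfrak k$ be the set of $Z$ such that $Z^RF=i\Lambda_0(Z)F$ for some real number $\Lambda_0(Z)$. This is a subalgebra, and $\Lambda_0$ vanishes on $[\mathfrak k,\mathfrak k]$. Let $\Lambda$ be any linear extension of $\Lambda_0$ to $\g\oplus\mathfrak n$. It annihilates $\mathfrak k_0$ and $\Lambda(0,1)=-1$. So it is a limit of forms $\Lambda_j\in\mathfrak k_j^\perp$ with $\Lambda_j(0,1)=-1$. These satisfy $\Lambda_j(0,l)=-l(\zeta_j')$ for a bounded sequence $\zeta_j'$. By \eqref{hessian},
\[
\Lambda_j(Y,0)=(l_{j,\zeta_j}Y)(\zeta_j')=J\big(\sqrt{\hbar_j}(\zeta_j+\zeta_j')\big)(Y)+o(1).
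\]
Hence $\Lambda|_\g\in\Gamma$. Let $\pi$ be induced from the character $e^{i\Lambda_0}$ of $\exp\mathfrak k$. Since $\widetilde G$ is a direct product, (K3) gives $\|\pi|_G(f)\|\le\|f\|_\Gamma$.

Put $\bar{\mathsf w}(x)=\int_{\exp\mathfrak k}\mathsf w(kx)dk$. Then $F'=\bar{\mathsf w}^{1/2}F$ is a unit vector in the space of $\pi$, and $|\log(\bar{\mathsf w}(xg)/\bar{\mathsf w}(x))|\le\eta d(g)$. Therefore
\[
\big|\la F(\cdot\,g),F\ra_{L^2(\mathsf w)}-\la\pi(g)F',F'\ra\big|\le e^{\eta d(g)/2}-1.
\]
It follows that $\mathcal Q(F)\le\|f\|_\Gamma+\beta$, contrary to \eqref{toobig}.
\fine

\pf[Proof of Theorem \ref{scalar}$(a)$]
Take $K$ in the interior of $\mathcal U$, and take $\chi$ with support disjoint from that of $\psi$. If $(E_\delta)$ fails, normalizing suitable functions $\chi^wf_j$ gives $\hbar_j\to0$ and unit vectors $u_j$ with
\[
(Q_1+iQ_2)u_j\to0,\qquad\psi^wu_j=O(\hbar_j^\infty).
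\]
Let $U_j$ be generated by $Q_1,Q_2$. Suppose that $\sup_{|g|\le1}\|U_j(g)u_j-u_j\|\to0$ along a subsequence. Then the limit of $(U_j,u_j)$ is the trivial representation. By Lemma \ref{packets} it is supported in $\Gamma_1$, contrary to $0\notin\Gamma_1$.

So Lemma \ref{blowup} applies. Its vectors satisfy $\psi^wv_j\to0$, by \eqref{comm} and $a_j\ge c\tau_j^{1/2}$. By Lemma \ref{packets}, the limit is supported in $\Gamma$. By Lemma \ref{onevariable}, some $\lambda\in\Gamma$ satisfies \eqref{bad}. This contradicts $(H2)_0$.
\fine

\subsection{Necessity}
We first construct states on which finitely many operators are simultaneously bounded.

\begin{lemma}\label{states}
Let $B_a=\hbar^{\kappa_0-1}f_a^w$ be as above and let $\hbar_j\to0$. Suppose that $\hbar_j^{|I|\kappa_0-1}f_I(\vr_j)$ is bounded for each word $I$. Then for each $N$ there are unit vectors $v_j$ such that all the vectors $B_{a_1}\cdots B_{a_m}v_j$, $m\le N$, are bounded.
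\end{lemma}
\pf
We drop $j$ and translate $\vr_j$ to $0$. Take the step $s$ so large that $\Theta\le\hbar^{N+\nu+1}$. By hypothesis $a_Y(0)=O(|Y|)$. The linear map $LY=\nabla a_Y(0)$ has norm $O(\hbar^{-1/2})$. We claim that, for bounded $Y$ and every $M$,
\begin{equation}\label{gauss}
\la U(\exp Y)e_0,e_0\ra=e^{ia_Y(0)-|LY|^2/4}+o(1)(1+|LY|)^{-M}.
\end{equation}
The main term is the exact value when $a_Y$ is replaced by its affine part. By Duhamel's formula and \eqref{hessian}, the difference is $O(\hbar^{\kappa_0}(1+|LY|)^2)$. It remains to show that the left side decreases rapidly in $|LY|$.

Let $\zeta(t)$ be the Hamilton trajectory of $-a_Y$ starting at $0$. By \eqref{hessian}, $|\zeta(1)|\ge|LY|/2$. Up to a scalar phase, $U(\exp tY)e_0=T_{\zeta(t)}e_t$, where $\partial_te_t=i\Op(r_t)e_t$ and $r_t$ is $a_Y(\zeta(t)+\cdot)$ minus its affine part. The derivatives of $r_t$ of order at least two are bounded, and $\nabla r_t(0)=0$. Commuting with monomials in $x',D_{x'}$ and using Gronwall's lemma, we see that $e_1$ is bounded in $\cS$. So $\la T_{\zeta(1)}e_1,e_0\ra$ decreases rapidly in $|\zeta(1)|$, and \eqref{gauss} follows.

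Let $\mathsf v=\prod(1+s_i)^{-1}$, where the $s_i$ are the singular values of $L$. At most $2\nu$ of them are nonzero, so $\mathsf v\ge c\hbar^\nu$. For large $M$, the integrals of $e^{-|LY|^2/4}$ and of $(1+|LY|)^{-M}$ over a fixed ball centered at $0$ are both comparable to $\mathsf v$. For $\varphi\in C_0^\infty(G)$ we therefore have
\[
\|U(\varphi)e_0\|^2=\int(\varphi^**\varphi)(g)\la U(g)e_0,e_0\ra\,dg+O(\Theta)=O(\mathsf v).
\]
Now fix $\varphi\ge0$, $\varphi\not\equiv0$, with support so small that $|a_Y(0)|\le1$ on the support of $\varphi^**\varphi$. Taking real parts gives $\|U(\varphi)e_0\|^2\ge c\mathsf v$. By Lemma \ref{law}, $B_{a_1}\cdots B_{a_m}U(\varphi)=U(\varphi')+O(\hbar^{-m}\Theta)$, where $\varphi'$ is a fixed derivative of $\varphi$. So $v=U(\varphi)e_0/\|U(\varphi)e_0\|$ has the required property.
\fine

\pf[Proof of Theorem \ref{scalar}$(b)$]
Let $\mathcal U$ be an open neighborhood of $\vr_0$ where $\chi=1$. Now put $\psi=1-\chi$ and $Q=Q_1+iQ_2$. By $(E_\delta)$,
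\begin{equation}\label{lower}
\|u\|\le C\big(\|Qu\|+\|\psi^wu\|\big).
\end{equation}
Set $\kappa_0=1/(r+1)$ and $2\alpha=\kappa-\kappa_0>0$. Then $2\alpha r\le1$ and $(r+1)\kappa-1=2\alpha(r+1)$. For this $\kappa_0$, the hypothesis of Lemma \ref{states} is automatic for words longer than $r$.

If $\mu(\vr_j,\hbar_j)\to0$ with $\vr_j\in\mathcal U$ and $\hbar_j\to0$, choose $t_j\to\infty$ with $t_j\mu\le1$ and $t_j\le\hbar_j^{-2\alpha}$. Lemma \ref{states}, applied to $t_jQ_1$, $t_jQ_2$ and $t_j\psi^w$, contradicts \eqref{lower}. This proves $(H1)$.

Suppose next that $(H2)_\theta$ fails along a sequence, for some $\theta>0$. Replacing $p$ by $zp$ changes $\mu$ by a bounded factor, so we may take $z=1$. We drop $j$, and from now on $\mu$ and $N_k$ denote the values along the sequence. Put
\[
\eta=(N_k/\mu+\hbar)^\alpha.
\]
Then $\eta\to0$ and $\eta\ge\hbar^\alpha$. Since $\mu^\theta(N_k/\mu+\hbar)$ is bounded, $\mu=O(\eta^{-N})$ for some integer $N\ge1$.

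\emph{Step 1: the operators.} Let $y_m=q_{1^m2}(\vr_j)/\mu^{m+1}$ for $m\le k$, and $y_m=0$ for $m>k$. These numbers are bounded, and we may assume $y_k\le-c<0$. Put
\[
X=Q_1/\mu,\qquad R_m=Q_{1^m2}/\mu^{m+1},\qquad Z_m=R_m-y_m.
\]
Then $i[X,R_m]=R_{m+1}$. Fix $m_0\ge k$ with $\|R_{m_0+1}\|=O(\hbar^2)$. Taylor's formula gives
\begin{equation}\label{taylor}
e^{isX}R_me^{-isX}=\sum_{l=m}^{m_0}\frac{s^{l-m}}{(l-m)!}R_l+O\big(\hbar^2(1+|s|)^{m_0+1}\big).
\end{equation}
We apply Lemma \ref{states} to the family
\begin{equation}\label{family}
\eta X,\qquad\eta^{-1}Z_m\ \ (m<k),\qquad\eta^{-2}Z_m\ \ (k\le m\le m_0),\qquad\eta^{-1}\psi^w.
\end{equation}
These operators have the required form, because $\eta^{-2}\le\hbar^{-2\alpha}$. In checking the brackets of length at most $r$ at $\vr_j$, we can ignore the $O(\hbar)$ corrections to the symbols. The brackets involving $\psi$ vanish, and so do the symbols of the $Z_m$, $m\le k$. The symbol of $\eta X$ is bounded. Bracketing $\eta^{-1}Z_m$, $m<k$, with $\eta X$ a number $l\ge1$ of times gives $\eta^{l-1}R_{m+l}$, whose symbol is bounded. By Jacobi's identity, every other bracket is $O(\eta^{-2r})$ times a combination of terms $q_I/\mu^{|I|}$ with $I\in\mathcal J_k$ or $|I|>r$. These terms are $O(N_k/\mu+\hbar^{2\alpha(r+1)})=O(\eta^{2r})$. So the lemma applies.

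Call a sequence of unit vectors \emph{good} if all products of at most $N+1$ operators \eqref{family} are bounded on it. Let $T=\eta^{-1}Z_{k-1}$. If $B$ belongs to \eqref{family}, then for bounded $t$ the operator $e^{-itT}Be^{itT}$ is a polynomial of fixed degree in $B$ and $T$, up to $O(\hbar^{N+1})$. All these operators have norm $O(\hbar^{-1})$. Hence Lemma \ref{states}, used for long enough products, gives $v$ such that $v_t=e^{itT}v$ is good, uniformly for $t$ in any fixed bounded interval.

\emph{Step 2: a quasimode.} Let $\omega(s)=\exp\sum_{m\le k}y_ms^{m+1}/(m+1)!$. Since $k$ is odd and $y_k\le-c$, $\omega$ is bounded in $\cS(\R)$. Put $Z(s)=\sum_{m\le m_0}s^mZ_m/m!$ and define
\[
w_0=v_t,\qquad w_{l+1}(s)=\int_0^sZ(s')w_l(s')ds',\qquad w=\omega\sum_{l=0}^Nw_l,\qquad u=\int e^{-isX}w(s)ds.
\]
We have $w_l=O(\eta^l)$ and $Zw_N=O(\eta^{N+1})$, with polynomial growth in $s$. Integration by parts and \eqref{taylor} give
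\[
(X+iR_0)u=-i\int e^{-isX}\big(\partial_s-e^{isX}R_0e^{-isX}\big)w\,ds=O(\eta^{N+1}+\hbar^2).
\]
Thus $Qu=\mu(X+iR_0)u=O(\eta)$. Also $u=\hat\omega(X)v_t+O(\eta)$, where $\hat\omega(x)=\int e^{-isx}\omega(s)ds$. Since $[\psi^w,\hat\omega(X)]=O(\hbar^\kappa)$, we get $\psi^wu=O(\eta)$. By \eqref{lower},
\begin{equation}\label{small}
\|\hat\omega(X)v_t\|=O(\eta).
\end{equation}

\emph{Step 3: a positive commutator argument.} Let $\Phi(x)=\int_0^x|\hat\omega|^2$, and write $\Phi'(x)=\int\rho(s)e^{isx}ds$ with $\rho$ bounded in $\cS$. From $i[X,T]=\eta^{-1}(y_k+Z_k)$ we obtain
\[
i[\Phi(X),T]=\eta^{-1}\Big(y_k|\hat\omega|^2(X)+\int\rho(s)e^{isX}\int_0^1e^{-i\tau sX}Z_ke^{i\tau sX}d\tau\,ds\Big).
\]
By \eqref{taylor} and \eqref{family}, the integral is $O(\eta^2)$ on $v_t$. Together with \eqref{small}, this gives
\begin{equation}\label{slow}
\partial_t\la\Phi(X)v_t,v_t\ra=O(\eta)\qquad\text{for bounded }t.
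\end{equation}
On the other hand, $\partial_t(e^{-itT}\eta Xe^{itT}v)=y_kv+O(\eta^2)$. Hence $\|(\eta X-ty_k)v_t\|\le C_0+o(1)$, with $C_0$ independent of $t$. For a large fixed $M$, the spectral measures of $X$ in the states $v_{-M}$ and $v_M$ therefore give mass at least $9/10$ to $[1/\eta,\infty)$ and to $(-\infty,-1/\eta]$ respectively. So
\[
\la\Phi(X)v_{-M},v_{-M}\ra-\la\Phi(X)v_M,v_M\ra\ge\frac45\int|\hat\omega|^2-o(1)\ge c>0.
\]
This contradicts \eqref{slow}.
\fine

\pf[Proof of Theorem \ref{scalar}$(c)$]
If $\delta\le2/3$, only $k=1$ can occur, and $N_1^z$ is bounded. Then $N_1^z=o(\mu)$ implies $N_1^z=o(\mu^{1/2})$. So $(H2)_{1/2}$ implies $(H2)_0$.

In the analytic case, suppose that $(H2)_0$ fails, for some $k$ and $z$, on a small closed ball around $\vr_0$. The factors $\hbar^\kappa$ cancel in the quotients $N_k^z/\mu$ and $q^z_{1^k2}/\mu^{k+1}$. These quotients are therefore globally subanalytic functions of $(\vr,\e)$. For a suitable $c>0$, the function
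\[
\e\longmapsto\inf\big\{N_k^z/\mu:\ \vr\text{ in the ball},\ q^z_{1^k2}\le-c\mu^{k+1}\big\}
\]
is defined on a set accumulating at $0$, and has lower limit $0$ there. It is globally subanalytic. Hence it is defined on an interval $(0,\e_0)$ and has a Puiseux expansion at $0$ \cite{vdD}, so it is bounded by a positive power of $\e$. Since $\mu=O(\hbar^{-1})$, condition $(H2)_\theta$ fails for small $\theta>0$. This contradicts $(b)$.
\fine

\end{document}
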